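\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Twisted Blanchfield pairings and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

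\begin{abstract}
We give a short proof of the basic properties of the twisted Blanchfield pairing of a $3$-manifold whose boundary is divided into two pieces. The proof uses simplicial cochains, Poincar\'e duality and Stokes' formula, and works over noncommutative rings. Two of the four assertions in Powell's theorem on these pairings are false as stated. We give counterexamples, and we replace those assertions by exact descriptions of the failure to be nonsingular or hermitian.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be an oriented $3$-manifold with fundamental group $\pi$, whose boundary is the union of two subsurfaces $A$ and $B$, possibly empty, with $A\cap B=\partial A=\partial B$. Fix a ring with involution $R$ and an Ore set $S\subset R$. Put $Q:=S^{-1}R$, and write $TP$ for the $S$-torsion submodule of an $R$-module $P$. Our coefficients are an $(R,\Z[\pi])$-bimodule $V$ with a bimodule isomorphism $\Theta\colon V\to V^*:=\Hom_R(V,R)^t$. Poincar\'e duality, an inverse Bockstein for $0\to R\to Q\to Q/R\to0$, and evaluation combine to give a map
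\begin{equation}\label{eq:adjoint}
TH_1(N,A;V)\to TH^2(N,B;V)\to\Hom_R(TH_1(N,B;V),Q/R)^t .
\end{equation}
It is the adjoint of the \emph{twisted Blanchfield pairing}
\[\Bl\colon TH_1(N,A;V)\times TH_1(N,B;V)\to Q/R,\]
which is called \emph{nonsingular} if \eqref{eq:adjoint} is an isomorphism. Examples include the linking form of a closed $3$-manifold, Blanchfield's pairing \cite{Bla}, and the higher order pairings of Cochran, Orr and Teichner \cite{COT}.

The usual reference for its properties (see for instance \cite{MP,Yan}) is a theorem of Powell \cite[Theorem~1.2]{Pow}, proved with Ranicki's symmetric chain complexes. It asserts that $\Bl$
\begin{itemize}
\item[(a)] arises from the symmetric Poincar\'e triad of $(N;A,B)$;
\item[(b)] is sesquilinear;
\item[(c)] is nonsingular if $\Ext^1_R(H_0(N,B;V),Q/R)=0$;
\item[(d)] is hermitian when its two arguments are identified by a chain equivalence $\sigma\colon C_*(N,B;V)\to C_*(N,A;V)$ with $\sigma q_B\simeq q_A$.
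\end{itemize}
Here $q_A$ and $q_B$ are the quotient maps from $C_*(N;V)$. There are other proofs of symmetry in special cases. Friedl and Powell \cite{FP} and Conway \cite{Con} treat knots and links by computing the pairing. Conway, Friedl and Herrmann \cite{CFH} give a short cup product proof for rational homology spheres with $R=V=\Z$. They expect it to extend to Powell's setting, but do not carry this out.

Our aim is a short proof in the general setting. Assertions (c) and (d) cannot be proved as they stand: \emph{(c) fails for a punctured $3$-torus, and (d) fails for a solid torus} (Examples~\ref{ex:singular} and~\ref{ex:skew}). We therefore prove (a) and (b) as stated, and for (c) and (d) we determine exactly when the conclusion holds.

\begin{theorem}\label{thm:main}
Let $(N;A,B)$, $R$, $S$, $V$ and $\Theta$ be as above.
\begin{enumerate}
\item[(a)] The pairing associated with the symmetric Poincar\'e triad of $(N;A,B)$ is well defined, and its adjoint is \eqref{eq:adjoint}.
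\item[(b)] It is biadditive, and $\Bl(qx,py)=q\Bl(x,y)\ol p$ for all $p,q\in R$.
\item[(c)] Write $C_*:=C_*(N,B;V)$ and $H_i:=H_i(C_*)$, and let $Z\subset C_1$ consist of the cycles with torsion homology class. The kernel of \eqref{eq:adjoint} is isomorphic to $T\coker(C_1^*\to Z^*)$. Its image consists of the maps whose pullback to $Z$ is the restriction, modulo $R$, of an element of $S^{-1}C_1^*$. In particular, $\Bl$ is nonsingular if $V$ is finitely generated projective over $R$ and
\begin{equation}\label{eq:ext}
\Ext^2_R(H_0,G)=0=\Ext^1_R(H_1/TH_1,G)\quad\text{for }G=R\text{ and }G=Q/R.
\end{equation}
\item[(d)] Suppose that $\Theta$ is hermitian, and let $\sigma\colon C_*(N,B;V)\to C_*(N,A;V)$ be a chain equivalence with $\sigma q_B\simeq q_A$. The pairing $\lambda(x,y):=\Bl(x,\sigma_*^{-1}y)$ on $TH_1(N,A;V)$ satisfies
\begin{equation}\label{eq:corner}
\ol{\lambda(y,x)}-\lambda(x,y)=\int_{A\cap B}f_x\cup\delta f_y\ \in Q/R,
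\end{equation}
where $f_x$ and $f_y$ are the $0$-cochains obtained from the homotopy in Section~\ref{sec:hermitian}. Thus $\lambda$ is hermitian if and only if this integral vanishes for all $x,y$. It does so whenever $TH_0(A\cap B;V)=0$, for example when $A\cap B=\emptyset$.
\end{enumerate}
\end{theorem}

To compare \eqref{eq:ext} with Powell's hypothesis, suppose that $Q$ is a skew field or that $H_0$ is torsion. Then $\Ext^i_R(H_0,Q)\cong\Ext^i_Q(Q\otimes_RH_0,Q)=0$ for $i>0$, so his group $\Ext^1_R(H_0,Q/R)$ is $\Ext^2_R(H_0,R)$, one of the four groups in \eqref{eq:ext}. That $V$ be projective in (c), and $\Theta$ hermitian in (d), is used implicitly in \cite{Pow}. Neither assumption can be omitted (Remark~\ref{rem:lens}).

On absolute homology, symmetry needs no condition on the boundary.

\begin{proposition}\label{prop:absolute}
If $\Theta$ is hermitian, then so is the pairing $(x,y)\mapsto\Bl(q_Ax,q_By)$ on $TH_1(N;V)$. Consequently the pairing $\lambda$ of Theorem~\ref{thm:main}(d) is also hermitian whenever $TH_1(N;V)\to TH_1(N,A;V)$ is onto.
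\end{proposition}

The method is to represent a torsion class by a single $1$-cochain with denominators, so that $\Bl$ becomes evaluation of a cochain on a cycle. Nonsingularity is then a question of extending a homomorphism from $Z$ to $C_1$, and symmetry is an integration by parts. No computation with higher symmetric structure maps or algebraic unions is needed, and no universal coefficient theorem.

Several of the ideas are borrowed. The evaluation formula is classical; its chain complex form is in \cite[p.~185]{Ran81} and \cite{Pow}. Deducing symmetry from the Leibniz rule for rational cochains is the idea of \cite{CFH}, the closest earlier work; see also \cite{Nos}. We shorten that argument by working with $Q$-valued cochains throughout, which removes its cup products with torsion coefficients and its Bockstein identity. Reversing the order of the vertices is the textbook way to commute a cup product \cite[Section~3.2]{Hat}. What we add is the treatment of general coefficients and divided boundary, in particular formula \eqref{eq:corner}, and the counterexamples.

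Section~\ref{sec:cochains} sets up twisted cochains, and Section~\ref{sec:pairing} proves Theorem~\ref{thm:main}. Section~\ref{sec:classical} proves Proposition~\ref{prop:absolute} and recovers the classical pairings. Section~\ref{sec:examples} contains the counterexamples.

\subsection*{Conventions}
Manifolds are compact and oriented, and $3$-manifolds are connected. As in \cite{Pow}, the set $S$ contains no zero divisors and satisfies the left Ore condition. The involution is understood to extend to $Q$, as the statements require. The symbol $\equiv$ means equality in $Q/R$. Modules are left modules. For $G=R$, $Q$ or $Q/R$, we use conjugation to regard $\Hom_R(P,G)^t$ as the module of \emph{conjugate-linear} maps $\phi\colon P\to G$, those with $\phi(rp)=\phi(p)\ol r$. We write $P^*:=\Hom_R(P,R)^t$.

\section{Twisted cochains and duality}\label{sec:cochains}

\subsection{Integral and rational cochains}

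Define a form on $V$ by $\ip vw:=\ol{\Theta(v)(w)}$. It is $\pi$-invariant and satisfies $\ip{qv}{pw}=q\ip vw\ol p$. We call $\Theta$ \emph{hermitian} if $\ip wv=\ol{\ip vw}$. Since $V\cong V^*$ has no $S$-torsion, it embeds in $V_Q:=Q\otimes_RV$. The form extends sesquilinearly to $V_Q$, with values in $Q$.

Triangulate $N$ with $A$ and $B$ as subcomplexes, and regard $V$ as a local system. A cochain assigns to each oriented simplex a section over that simplex, and changes sign with the orientation. It lies in $C^*(N,B;V)$ if it vanishes on $B$. We call cochains with values in $V$ \emph{integral}, and cochains with values in $V_Q$ \emph{rational}. Chains will always have coefficients in $V$. Evaluation is given by
\[\Big\langle u,\sum_\Delta c_\Delta\Delta\Big\rangle:=\sum_\Delta\ip{u(\Delta)}{c_\Delta},\qquad\text{and satisfies}\qquad\ip{\delta u}{c}=\ip{u}{\partial c}.\]
There are finitely many simplices and $\Theta$ is bijective, so evaluation identifies
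\[C^p(N,B;V)=C_p(N,B;V)^*\quad\text{and}\quad C^p(N,B;V_Q)=S^{-1}C_p(N,B;V)^*,\]
and likewise with $A$ or $\emptyset$ in place of $B$. In particular, a rational cochain is integral exactly when its values on chains lie in $R$. Also, an $R$-linear map $h$ between such chain modules has an adjoint $h^*$ on rational cochains, which preserves integrality.

If $\delta u$ is integral, then $u$ takes values in $R$ on boundaries. In that case $\ip uy\in Q/R$ is defined for homology classes $y$.

\subsection{Cup products and Poincar\'e duality}

Order the vertices of $N$, and label the vertices of each simplex $0,1,\dots$ in increasing order. For rational cochains $u$ and $w$ of degrees $p$ and $q$, define an untwisted $Q$-valued cochain by
\[(u\cup w)(0,\dots,p+q):=\ip{u(0,\dots,p)}{w(p,\dots,p+q)}.\]
It is $R$-valued wherever $u$ and $w$ are both integral. The Leibniz rule
\[\delta(u\cup w)=\delta u\cup w+(-1)^pu\cup\delta w\]
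holds as usual, since it is checked on one simplex, where $V$ is trivial. We write $\int_X$ for evaluation on the fundamental chain of $X$, so that we have Stokes' formula $\int_X\delta\omega=\int_{\partial X}\omega$. Orient $A$ and $B$ as parts of $\partial N$, and $A\cap B$ as $\partial B$.

We use Poincar\'e duality with local coefficients \cite[Chapter~2]{Wall}, \cite[Appendix~A]{FNOP}: if the boundary of an $n$-manifold $X$ is divided into $Y$ and $Y'$, then cap product with $[X]$ is an $R$-linear isomorphism $\PD\colon H^k(X,Y';V)\to H_{n-k}(X,Y;V)$. This map does not depend on an ordering of the vertices, and every ordering computes it by the Alexander--Whitney formula. For $N$, write $[N]=\sum\varepsilon\,[0123]$, summed over the tetrahedra with signs $\varepsilon=\pm1$. If $b\in C^2(N,B;V)$ is a cocycle, then $\PD[b]$ is represented by
\begin{equation}\label{eq:cap}
\sum\varepsilon\,b(012)\,[23].
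\end{equation}

\begin{lemma}[Reversing the order]\label{lem:reverse}
Suppose that $\Theta$ is hermitian. Let $b\in C^2(N,B;V)$ be a cocycle, let $y=\PD[b]\in H_1(N,A;V)$, and let $w\in C^1(N,A;V_Q)$ have integral coboundary. Then
\[\ip wy\equiv\int_Nw\cup b\qquad\text{and}\qquad\ol{\ip wy}\equiv\int_Nb\cup w.\]
\end{lemma}

\begin{proof}
Evaluating $w$ on \eqref{eq:cap} and conjugating gives the second formula. Now reverse the order of the vertices. Reversal of four letters is an even permutation, so the signs $\varepsilon$ do not change. Hence $y$ is also represented by
\[\sum\varepsilon\,b(321)\,[10]=\sum\varepsilon\,b(123)\,[01].\]
Evaluating $w$ on this cycle gives the first formula.
\end{proof}

\section{Cochain definition of the twisted Blanchfield pairing}\label{sec:pairing}

We use the notation $C_*$, $H_i$ and $Z$ of Theorem~\ref{thm:main}(c).

\begin{definition}[Twisted Blanchfield pairing]\label{def:bl}
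A \emph{potential} for $x\in H_1(N,A;V)$ is a rational cochain $u\in C^1(N,B;V_Q)$ such that $\delta u$ is integral and $\PD[\delta u]=x$. Given a potential $u$ for $x$, and $y\in TH_1(N,B;V)$, set
\[\Bl(x,y):=\ip uy\in Q/R.\]
\end{definition}

A class $x=\PD[a]$ has a potential if and only if it is torsion, because $sa=\delta z$ is equivalent to $a=\delta(s^{-1}z)$. The potentials for $0$ are the sums of an integral cochain and a rational cocycle. Moreover, for $k\in C^1(N,B;V_Q)$,
\begin{equation}\label{eq:cocycle}
\delta k=0\iff k\text{ vanishes on }Z.
\end{equation}
Indeed, $Z$ contains $\partial C_2$. Conversely, if $\delta k=0$ and $sc=\partial e$ with $s\in S$, then $\ip kc\,\ol s=\ip{\delta k}{e}=0$, and $\ol s$ is a unit of $Q$.

\begin{proposition}[Well-definedness and linearity]\label{prop:defined}
The pairing of Definition~\ref{def:bl} is well defined and sesquilinear. Its adjoint is \eqref{eq:adjoint}, and it equals the pairing of the symmetric Poincar\'e triad of $(N;A,B)$.
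\end{proposition}

\begin{proof}
Two potentials for $x$ differ by an integral cochain plus a rational cocycle. The first is $R$-valued and the second vanishes on $Z$, so $\Bl$ is well defined. If $u$ and $u'$ are potentials for $x$ and $x'$, then $qu+u'$ is a potential for $qx+x'$. Thus $\Bl$ is sesquilinear because evaluation is. Modulo integral cochains, $u$ is a cocycle with Bockstein $[\delta u]=\PD^{-1}(x)$, so evaluating $u$ is precisely the recipe \eqref{eq:adjoint}.

The triad is needed only for the last assertion, and we quote its existence from Ranicki, as Powell does. The symmetric construction \cite[Proposition~6.2]{Ran80}, applied to $N$, $A$ and $B$, makes the $\Z[\pi]$-chain complexes of $A\cap B$, $A$, $B$ and $N$ into a symmetric Poincar\'e triad whose duality map $\Phi_0$ is cap product with $[N]$. By definition \cite[Definition~3.2]{Pow}, the pairing of the triad takes torsion classes $[\Phi_0a]$ and $[\Phi_0b]$, with $\delta z=sa$, to
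\[s^{-1}\,\ol{\Theta(z)(\Phi_0b)}=\ip{s^{-1}z}{\Phi_0b}.\]
This is Definition~\ref{def:bl} with the potential $s^{-1}z$.
\end{proof}

This proves parts (a) and (b) of Theorem~\ref{thm:main}.

\subsection{Nonsingular pairings}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
An element $u\in S^{-1}C_1^*$ is a potential for some class $x$ exactly when it is $R$-valued on $\partial C_2$. The adjoint then sends $x$ to $u|_Z$ modulo $R$. This gives the description of the image.

The class $x$ lies in the kernel exactly when $u|_Z\in Z^*$. The elements $\phi\in Z^*$ that arise in this way are those for which some $s\phi$, with $s\in S$, extends to an element of $C_1^*$. By \eqref{eq:cocycle}, $x=0$ exactly when $\phi=u|_Z$ itself extends to an element of $C_1^*$. So $x\mapsto[u|_Z]$ identifies the kernel with $T\coker(C_1^*\to Z^*)$.

Now let $V$, and hence each $C_i$, be finitely generated projective, and assume \eqref{eq:ext}. The sequence
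\[0\to H_1/TH_1\to C_1/Z\to\partial C_1\to0\]
is exact, and $\Ext^1_R(\partial C_1,G)\cong\Ext^2_R(H_0,G)$ since $C_0$ is projective. Therefore $\Ext^1_R(C_1/Z,G)=0$, and every conjugate-linear map $Z\to G$ extends to $C_1$. For $G=R$ this shows that the kernel is zero. For $G=Q/R$, the extension lifts to $Q$ because $C_1$ is projective, and the lift has a common denominator because $C_1$ is finitely generated. It thus lies in $S^{-1}C_1^*$, so the adjoint is onto.
\end{proof}

\subsection{Hermitian pairings}\label{sec:hermitian}

Let $\sigma$ be as in Theorem~\ref{thm:main}(d), with homotopy inverse $\tau$. Then $\tau q_A\simeq q_B$, so there is an $R$-linear map $h\colon C_*(N;V)\to C_{*+1}(N,B;V)$ with
\begin{equation}\label{eq:homotopy}
\tau q_A-q_B=\partial h+h\partial .
\end{equation}
Given $x,y\in TH_1(N,A;V)$, choose potentials $u$ and $v$, and define rational $0$-cochains on $N$ by
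\[f_x:=h^*u,\qquad f_y:=h^*v.\]
Formula \eqref{eq:corner} holds for any such choices.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Put $u':=u+\delta f_x$ and $v':=v+\delta f_y$. The adjoint of \eqref{eq:homotopy} gives $u'=\tau^*u-h^*\delta u$. So $u'$ differs from $\tau^*u\in C^1(N,A;V_Q)$ by an integral cochain, and the same holds for $v'$ and $\tau^*v$. The coboundaries of $\tau^*u$ and $\tau^*v$ are integral, so Lemma~\ref{lem:reverse} gives
\begin{align*}
\lambda(x,y)&\equiv\ip{\tau^*u}{y}\equiv\int_N\tau^*u\cup\delta v\equiv\int_Nu'\cup\delta v',\\
\ol{\lambda(y,x)}&\equiv\ol{\ip{\tau^*v}{x}}\equiv\int_N\delta u\cup\tau^*v\equiv\int_N\delta u'\cup v'.
\end{align*}
Subtracting, and applying the Leibniz rule and Stokes' formula, we obtain
\[\ol{\lambda(y,x)}-\lambda(x,y)\equiv\int_N\delta(u'\cup v')=\int_Au'\cup v'+\int_Bu'\cup v'.\]
On $A$, both $u'$ and $v'$ are integral, so the first term lies in $R$. On $B$, both $u$ and $v$ vanish, so $u'\cup v'=\delta f_x\cup\delta f_y=\delta(f_x\cup\delta f_y)$. Stokes' formula on $B$ now gives \eqref{eq:corner}.

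Finally, let $D:=A\cap B$ and suppose that $TH_0(D;V)=0$. On $D$, the cochains $\delta f_x=u'$ and $\delta f_y=v'$ are integral. The class of $\delta f_y$ in $H^1(D;V)\cong H_0(D;V)$ is torsion, hence zero. So $\delta f_y=\delta g$ on $D$ for some integral $g$, and
\[\int_Df_x\cup\delta f_y=\int_Df_x\cup\delta g=-\int_D\delta f_x\cup g\in R.\qedhere\]
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Recovering the classical pairings}\label{sec:classical}

\begin{proof}[Proof of Proposition~\ref{prop:absolute}]
Choose potentials $u,v\in C^1(N,\partial N;V_Q)$ for $x$ and $y$ with respect to the decomposition $(\emptyset,\partial N)$ of the boundary. By \eqref{eq:cap}, they are also potentials for $q_Ax$ and $q_Ay$. Lemma~\ref{lem:reverse} for $(\emptyset,\partial N)$ gives
\[\ol{\Bl(q_Ay,q_Bx)}-\Bl(q_Ax,q_By)\equiv\int_N(\delta u\cup v-u\cup\delta v)=\int_{\partial N}u\cup v=0.\]
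The second assertion follows because $\lambda(q_Ax,q_Ay)=\Bl(q_Ax,q_By)$.
\end{proof}

In particular, the pairing of a closed $3$-manifold is hermitian whenever $\Theta$ is. In the following cases we take $S=R\smallsetminus\{0\}$.

\begin{example}[Principal ideal domains]\label{ex:pid}
Let $R$ be a principal ideal domain and let $V$ be finitely generated over $R$. Then $V$ and $H_1/TH_1$ are free, and $\Ext^2_R$ vanishes. So $\Bl$ is nonsingular for every $(N;A,B)$.
\end{example}

\begin{example}[Knots]
Let $N$ be a knot exterior, with $(A,B)=(\emptyset,\partial N)$ and $R=V=\Z[t^{\pm1}]$. It is classical that $H_1(N;V)\to H_1(N,\partial N;V)$ is an isomorphism of torsion modules. Thus $H_0=0=H_1/TH_1$, and the Blanchfield pairing of the knot is nonsingular by Theorem~\ref{thm:main}(c) and hermitian by Proposition~\ref{prop:absolute}.
\end{example}

\begin{example}[Branched covers]
Divide the boundary of a knot exterior into two meridional annuli $A$ and $B$. Take $R=\Z$ and $V=\Z[\Z/k]$, with the group elements orthonormal. Then $H_1(N,A;V)$ is the first homology of the $k$-fold cyclic branched cover. An isotopy of $N$ that carries $B$ to $A$ provides $\sigma$. Since $H_0(A\cap B;V)=\Z^2$ has no torsion, $\lambda$ is symmetric. It is nonsingular by Example~\ref{ex:pid}.
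\end{example}

\section{A singular pairing and a non-hermitian pairing}\label{sec:examples}

In both examples $R$ is a Laurent polynomial ring with the involution that inverts the variables, $S=R\smallsetminus\{0\}$, $V=R$ and $\ip vw=v\ol w$.

\begin{example}[A punctured $3$-torus]\label{ex:singular}
Let $N$ be $T^3$ minus an open ball, with $A=\emptyset$ and $B=S^2$. Let $\pi=\Z^3$ act on $R=\Z[t_1^{\pm1},t_2^{\pm1}]$ through a projection onto $\Z^2$. Since $B$ is nonempty, $H_0(N,B;V)=0$, so the hypothesis of \cite[Theorem~1.2(c)]{Pow} holds.

The $\Z^2$-cover of $N$ is $\mathbb R^2\times S^1$ with balls removed. So $H_1(N;V)=\Z$, and this module is annihilated by $t_1-1$ and $t_2-1$. By sesquilinearity, so is every value of $\Bl$. These two elements are coprime in the unique factorisation domain $R$, so the only element of $Q/R$ that both annihilate is $0$. Hence $\Bl=0$ although $TH_1(N,A;V)=\Z$, and the adjoint is not injective.
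\end{example}

The mechanism here, that pseudonull submodules pair trivially, goes back to Blanchfield \cite{Bla}. See \cite[Chapter~2]{Hil}, and see \cite{CCS} for a recent study of nonsingularity over $\Z[\Z^\mu]$. The proof of \cite[Proposition~3.4]{Pow} shows that the adjoint is still well defined after restricting from $H_1$ to $TH_1$, but not that it is then bijective.

\begin{example}[A solid torus with boundary divided into two annuli]\label{ex:skew}
Let $N=S^1\times D^2\subset\C^2$, with coordinates $(z,w)$. Let $A$ and $B$ be the annuli in $\partial N$ on which $\operatorname{Re}(w^2\ol z)\geq0$ and $\operatorname{Re}(w^2\ol z)\leq0$ respectively. Each winds twice around $S^1$. Let a generator of $\pi$ act on $R=\Q[t^{\pm1}]$ by $t$.

The isotopy $(z,w)\mapsto(z,e^{i\theta}w)$, for $0\leq\theta\leq\pi/2$, runs from the identity to a diffeomorphism $\rho$ with $\rho(B)=A$. Lifting it to the universal cover gives a chain equivalence $\sigma$ with $\sigma q_B=q_A\rho_*\simeq q_A$. So the hypothesis of \cite[Theorem~1.2(d)]{Pow} holds.

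Since $H_1(N;V)=0$, the sequence of the pair gives
\[H_1(N,A;V)=\ker\big(R/(t^2-1)\to R/(t-1)\big)\cong R/(t+1).\]
Let $x$ be a generator. Then $\lambda(x,x)\equiv c/(t+1)$ for some $c\in\Q$, and $c\neq0$ by Example~\ref{ex:pid}. But
\[\ol{\lambda(x,x)}\equiv\frac{ct}{t+1}\equiv-\frac{c}{t+1}\not\equiv\lambda(x,x).\]
So $\lambda$ is not hermitian. The same calculation applies to every isomorphism $H_1(N,A;V)\cong H_1(N,B;V)$, so no other choice of $\sigma$ helps.
\end{example}

This example also contradicts \cite[Proposition~5.1]{Pow}. A boundary term is lost in the proof of \cite[Lemma~3.6]{Pow}, where $\Phi_0^*$ is commuted with the differentials in composites that need not be chain maps.

\begin{remark}[The hypotheses on $V$ and $\Theta$]\label{rem:lens}
Let $N=L(p,1)$ with $p\in S$, and let $\pi$ act trivially on $V$. Tensoring a potential for the ordinary linking form with elements of $V$ shows that $\Bl=\pm\frac1p\ip{-}{-}$ on $H_1(N;V)=V/pV$.

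For $p=3$, $R=\Z$ and the symplectic form on $V=\Z^2$, this is not symmetric. So (d) needs the assumption on $\Theta$.

For $p=2$, take $R=\Z[t_1,t_2]$ with the trivial involution and $S=R\smallsetminus\{0\}$. Let $K$ be the reflexive module $\ker\big((2,t_1,t_2)\colon R^3\to R\big)$, and let $V=K\oplus K^*$ with the hyperbolic form. Here $H_1$ is torsion. Also $H_0=V$ is a second syzygy over a ring of global dimension three, so it has projective dimension at most one. Hence \eqref{eq:ext} holds. However, the cokernel of the adjoint is that of $\Hom_R(V,R)\to\Hom_R(V,R/2)$, which is the $2$-torsion of $\Ext^1_R(V,R)$. This contains $\Ext^1_R(K,R)\cong\Ext^3_R(\Z/2,R)\cong\Z/2$. So the last sentence of (c) needs the assumption on $V$.
\end{remark}

\end{document}
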